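# Black holes of arbitrary mass in the Big Rip: the accretion law with full backreaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We follow a spherical black hole to the Big Rip of a phantom universe with constant $w<-1$. No accretion law is postulated. The dark energy is a phantom scalar field, and the nonlinear Einstein equations are treated rigorously. We assume that $w$ is close to $-1$ and that the initial flow is close to stationary accretion, with tolerances *independent of the black hole mass*. For every mass between zero and the Nariai limit, the event horizon stays regular until the rip. Its radius $r_h$ obeys an explicit law with a uniformly small error. This law agrees with the test-fluid formula for small holes, but it drives every hole to the Nariai limit. At the end $r_h\sim\epsilon(t_s-t)/\sqrt{(1+\epsilon)(3+\epsilon)}$, where $\epsilon=\frac32|1+w|$, and the coefficient is exact.

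## I. INTRODUCTION

A universe dominated by phantom energy with constant $w<-1$ ends at a finite time $t_s$ in the Big Rip [1]. Brevik and Jamil [2] placed a black hole in such a universe, with an effective density $\rho_e$ and pressure $p_e$ that include a turbulent part. They adopted the test-fluid law of Babichev, Dokuchaev and Eroshenko [3],

$$\frac{dM}{dt}=4\pi\mathcal A\,G^2M^2(\rho_e+p_e),\tag{1}$$

with an undetermined constant $\mathcal A$, and found that $M$ vanishes linearly in $t_s-t$. However, Eq. (1) makes the horizon radius $r_h=2GM$ approach $2/(\mathcal AH)$. The hole becomes as large as the Hubble radius, so the approximation fails where the conclusion is drawn.

Attempts to go further disagree. The hole has been found to vanish at the rip [4], to vanish earlier [5], and, in particular exact solutions, to become a naked singularity [6]. Nonlinear simulations show that a phantom scalar reduces the horizon area [7].

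The work closest to ours concerns an ordinary, slowly rolling scalar. Chadburn and Gregory [8] found its stationary flow on Schwarzschild–de Sitter (SdS) space, extending Jacobson's solution [9]. Gregory, Kastor and Traschen [10] and Beyen et al. [11] obtained the drift of the SdS parameters by formal expansion. The leading-order drift and its first integral are due to these authors. Their expansions come without error bounds.

We prove that this drift governs actual solutions in the phantom case, all the way to the rip, and we find the final state exactly. The main point is uniformity in the mass. A stellar black hole has $r_hH\sim10^{-22}$, so a theorem in which the allowed range of $w$ shrank with the mass would say little about it. The proof must therefore cover widely separated horizons, comparable horizons and merging horizons at a single fixed $w$.

Section II contains the model, the theorem and the proof. Section III compares the result with Eq. (1).

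## II. MODELING

We set $8\pi G=1$. A barotropic fluid with $w<-1$ has an imaginary sound speed and no well-posed initial value problem. We use instead the standard scalar realization of the same cosmology,

$$\mathrm{Ric}_{\mu\nu}=-\partial_\mu\phi\,\partial_\nu\phi+Vg_{\mu\nu},\qquad \Box\phi=-\lambda V,\qquad V=V_0e^{\lambda\phi},\tag{2}$$

with $\lambda^2=2\epsilon=3|1+w|$. It has the flat Friedmann solution

$$H=\frac1{\epsilon(t_s-t)},\qquad V=(3+\epsilon)H^2,\qquad \rho_e=3H^2,\qquad p_e=w\rho_e,\tag{3}$$

which is the background of Ref. [2]. When a black hole is present, we define $t$ and $H$ at each point from the local value of $V$ through Eq. (3).

**Field equations.** Let the metric be $g_2+r^2d\omega^2$, and put

$$N=\frac{2\epsilon}{1+\epsilon},\quad \Lambda=(1+\epsilon)V,\quad \psi=\frac1N\ln\frac V{V_0},\quad R=\sqrt\Lambda\,r,\quad \Lambda g_2=-\Omega^2du\,dv.$$

This is the rescaling used in generalized dimensional reduction [12]. In the metric $\Lambda g_2$, and for any null vector $n$, Eqs. (2) give

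$$\begin{aligned}
\nabla\!\cdot\!(R^2\nabla\psi)&=NR^2(\nabla\psi)^2-R^2,\\
R\nabla^2R+(\nabla R)^2&=1-R^2+NR\,\nabla\psi\!\cdot\!\nabla R,\\
\nabla_n\nabla_nR&=\tfrac N2R\left[\nabla_n\nabla_n\psi+(\nabla_n\psi)^2\right].
\end{aligned}\tag{4}$$

We parametrize outgoing and ingoing light rays by $\psi$, with tangents $L=\partial_v/\psi_v$ and $\bar L=\partial_u/\psi_u$. A bar always denotes the exchange $u\leftrightarrow v$. Define

$$A=LR,\quad \sigma=\frac{\Omega^2}{4\psi_u\psi_v},\quad \kappa=L\ln\frac{\Omega^2}{\psi_v},\quad b=R(1-\kappa),\quad J=b+2A.$$

Define also a local mass $\mu$ and the related quantities

$$f=(\nabla R)^2=-\frac{A\bar A}\sigma=1-\frac\mu R-\frac{R^2}3,\quad F=\frac\mu{R^2}-\frac{2R}3,\quad m=\frac\mu R,\quad \delta=\sqrt{\tfrac23-\mu}.$$

The Nariai limit is $\delta\to0$. Equations (4) and these definitions yield

$$\Theta:=\bar L\ln\psi_v=L\ln\psi_u=\sigma-\frac{A+\bar A}R+N,\tag{5}$$

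$$LA=\kappa A+\tfrac N2b,\qquad L\sigma=\sigma(\kappa-\Theta),\tag{6}$$

$$\bar LA=-\Theta A-\sigma F+\tfrac N2(A+\bar A),\tag{7}$$

$$\bar LJ=-2\Theta J-3\sigma F+(\sigma-2)A-\bar A+\tfrac N2(J+3A+3\bar A),\tag{8}$$

and their barred versions. To obtain Eq. (8), apply $[\bar L,L]=\Theta(\bar L-L)$ to $A$. The result is Eq. (8) times $A-NR/2=R\,L\ln r$. This factor vanishes on no open set, because $r$ is strictly convex along the rays by Eq. (2).

With $\Pi=A/\sigma$, it follows that

$$L\mu=\frac{NR}{2\sigma}\left[A(A+\bar A)+b\bar A\right],\qquad Lf=FA-\frac{L\mu}R,\tag{9}$$

$$L\Pi=\Theta\Pi+\frac{Nb}{2\sigma},\qquad L(R\Pi)=RA+f+\frac{NR}\sigma\Big(A+\frac b2\Big).\tag{10}$$

**The stationary flow.** For $N=0$ the metric is SdS with constant $\mu\in[0,\frac23)$ and horizons $R_b<R_c$, and $\psi$ is a test field. The solution $\psi_*$ that is linear in static time and regular on both future horizons [8] has

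$$A_*=\frac{R(R-R_b)\Sigma}{U_2},\qquad \bar A_*=-\frac{R(R_c-R)\Sigma}{U_1},\qquad \sigma_*=\frac{3R^3\Sigma}{U_1U_2},\tag{11}$$

and $b_*=R(1-\partial_RA_*)$. Here $\Sigma=R+R_b+R_c$ and

$$U_1=\frac{R_c^3-R_b^3}{R_c^2+R_b^2}(R+R_b)+R^2+RR_b+R_b^2,\qquad U_2=R^2+\frac{R_b^2(R_b+R_c)(R+R_c)}{R_b^2+R_c^2}.$$

In a general solution, starred quantities are evaluated at the local values of $R$ and $\max(\mu,0)$. For small $m$,

$$(A_*,\bar A_*,\sigma_*,b_*)=(R+\sqrt3,\;R-\sqrt3,\;3,\;0)+O(m).\tag{12}$$

For small $\delta$, with $s=R-1$, we have $\sigma_*=1+O(\delta)$ and

$$(A_*,\bar A_*,J_*)=\left(s+\delta,\;s-\delta,\;\tfrac13(4s+2\delta)\right)+O(\delta^2).\tag{13}$$

We work in the *band* $f>-\sqrt N\,\delta^2$, which reaches slightly beyond both horizons. Below, $c$ and $C$ are positive constants independent of the mass. In the band, for $R\le2$ and $\delta\le1$,

$$\begin{gathered}
c\le\sigma_*\le C,\qquad |A_*|,\ |\bar A_*|,\ |b_*|,\ |\bar b_*|,\ |R-1|\le C\delta,\\
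A_*\ge c\delta\ \text{ if }F\le\delta\text{ or }m\le\tfrac23,\qquad \bar A_*\le-c\delta\ \text{ if }F\ge-\delta.
\end{gathered}\tag{14}$$

These bounds follow from Eqs. (11) and (13), since $U_1\asymp R$, $U_2\asymp R^2$, and $|F|\ge\sqrt2\,\delta$ at both horizons.

**Initial data.** The distance from the stationary flow is measured by

$$D=|\sigma-\sigma_*|+\frac{|A-A_*|+|\bar A-\bar A_*|}{\delta}.$$

Take a sphere with $\mu=\mu_0\in(0,\frac23)$, $R=\frac32\mu_0$ and $\psi=0$. Prescribe smooth data on its two future light cones, up to the edges of the band. We call the data *$\eta_0$-close* if

- $D<\eta_0$ on both cones,
- $|b-b_*|<\eta_0\delta$ on the outgoing cone,
- $|\bar b-\bar b_*|<\eta_0\delta$ on the ingoing cone.

The outgoing cone may be continued beyond the band in any way, since this cannot affect the band.

Such data exist for every $\mu_0$. Take the stationary values at the vertex, and choose the free function on the outgoing cone to be $b=b_*(R,\mu_0)$. As long as the unstarred form of (14) holds, the constraints (6), (9) and (10) read

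$$\frac{dA}{dR}=\partial_RA_*+O(N),\qquad \frac{d\mu}{dR}=O(NR\delta),\qquad \frac{d(R\Pi)}{dR}=R+\frac fA+O(NR).$$

Since $R$ varies by $O(\delta R)$, the quantities $A$ and $\Pi$ stay within $O(N\delta)$ of their stationary values, and $\mu-\mu_0=O(N\delta^2R^2)$. The ingoing cone is treated in the same way. These data are $CN$-close.

**Theorem.** *For every $\eta\in(0,\frac1{12})$ there are $\epsilon_0,\eta_0>0$ such that the following holds for all $0<\epsilon<\epsilon_0$, all $\mu_0\in(0,\frac23)$, and all $\eta_0$-close data.*

*(i) There is an event horizon $u=u_h$ and a cosmological horizon $v=v_h$. The solution is regular between and on them, except at the corner $(u_h,v_h)$. There $V$ and the curvature diverge, and observers who stay between the horizons arrive in finite proper time. No signal from $u\ge u_h$ reaches $v\ge v_h$.*

*(ii) The area radius of the event horizon satisfies $\Lambda r_h^2=3x^2/(1+x+x^2)$ with $0<x<1$, and*

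$$\left|\frac{d\ln r_h}{d\ln V}+\Phi(x)\right|\le\eta\,x(1-x),\qquad \Phi(x)=\frac{x(1+x+x^2)}{(1+2x)(1+x^2)}.\tag{15}$$

*(iii) The variable $x$ increases to $1$, and*

$$\lim_{t\to t_s}\frac{r_h}{t_s-t}=\frac{\epsilon}{\sqrt{(1+\epsilon)(3+\epsilon)}}.\tag{16}$$

In SdS space, $x$ is the ratio of the two horizon radii. We prove the theorem by a continuity argument. Its compactness step follows the blow-up method of Gidas and Spruck [13].

### A. Assume the flow stays nearly stationary

Let $\mathcal U$ be the set of points whose whole past lies in the band and has $\psi_u,\psi_v,\delta>0$. Assume that in the past of a point of $\mathcal U$

$$D\le\eta_1,\qquad |b|,|\bar b|\le K\delta,\qquad R\le2,\qquad \delta\le1.\tag{17}$$

Here $\eta_1$ is a fixed number, small enough that the bounds (14) hold for the unstarred $\sigma$, $A$ and $\bar A$. Terms written $O(N)$ may depend on $K$, but $c$ and $C$ do not, once $N$ is small. By Eq. (9), along rays of either family,

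$$d\mu/d\psi=O(N)R\delta^2,\qquad d\ln\delta/d\psi=O(N).\tag{18}$$

**Mass and radius.** At $m=\frac23$ we have $Lm<0<\bar Lm$. Hence $m\le\frac23$ on the initial outgoing cone and $m\ge\frac23$ on the initial ingoing cone. By (14), $0\le\psi\le CR$ on both.

Where an outgoing ray has $\mu\le0$, it has $A\ge c$, so $d\mu/dR=O(N)R$. Therefore $\mu\ge-O(N)R^2$. Together with the band condition, this gives $R<2$ and $\delta<1$ strictly.

Along an outgoing ray, $R$ increases where $m\le\frac14$, and $L\ln\mu=O(N)$ where $m\ge\frac14$. Following $\max(R/4,\mu)$ and using $R\ge\mu/2$, we obtain

$$R\ge c\mu_0e^{-O(N)\psi}.\tag{19}$$

**The two stages of a ray.** We say that an ingoing ray is in its first stage while $F<-\delta$, and an outgoing ray while $F>\delta$. Otherwise the ray is in its second stage.

A ray never returns to the first stage. Indeed,

$$LF=-2(1+F/R)A+O(N)\delta^2/R,$$

and likewise for $\bar L$. Also $R\ge1.4\,\delta$ where $F\le-\delta$. Thus $L(F-\delta)<0$ at $F=\delta$, and $\bar L(F+\delta)>0$ at $F=-\delta$.

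In the second stage the bounded quantity $(R-1)/\delta$ is monotone, with rate at least $c$. So this stage lasts a $\psi$-interval of at most $C$. On it,

$$\int|F|\,d\psi\le C\delta.\tag{20}$$

For an ingoing ray this follows by integrating $(F+\delta)|\bar A|=-\bar Lf+O(\delta^2)$, with $|f|\le C\delta^2$. The outgoing case is symmetric.

**Second derivatives.** In the first stage of an ingoing ray, $A\ge c\delta$. By Eqs. (7) and (8), $Z=\delta J/A^2$ obeys

$$\bar LZ=-\frac{2\sigma|F|}{A}\,\big[Z+O(1)\big]+O(N)(1+|Z|).$$

The damping rate is at least $c$, so $|Z|\le C$.

In the second stage, $\bar A\le-c\delta$. By Eqs. (8) and (10), $Z'=J\bar\Pi^2/\delta^3$ obeys

$$\bar LZ'=O(1+|F|/\delta)+O(N)|Z'|,$$

so it stays bounded by Eq. (20).

The same argument applies to $\bar J$ on outgoing rays. Hence $|b|,|\bar b|\le C\delta$ with $C$ independent of $K$. We fix $K=2C$. All conditions in (17) except the first have now been improved.

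### B. Removal of the assumption

Write $o(1)$ for quantities that tend to zero with $N$ and $\eta_0$, uniformly in $\mu_0$ and in position. We show that (17) implies

$$D=o(1).\tag{21}$$

Three regimes have to be considered.

**Near the Nariai limit.** In this paragraph $o(\cdot)$ also requires $\delta\to0$. By Eq. (18), $\delta$ is constant up to a factor $1+o(1)$ on bounded $\psi$-intervals.

Equations (5) and (6) give $L\sigma=\sigma(1-\sigma)+o(1)$. Followed backwards, a ray either lasts an arbitrarily long $\psi$-interval or meets the initial cone, where $\sigma=1+o(1)$. Since $c\le\sigma\le C$, both cases give $\sigma=1+o(1)$.

Next, $F=-2s+O(\delta^2)$, and $S=A+\bar A-2s$ obeys $LS=-S+o(\delta)$. The same reasoning gives $S=o(\delta)$. The definition of $\mu$ gives $A\bar A=s^2-\delta^2+o(\delta^2)$. Since $D\le\eta_1$ fixes the choice of root, $A=s+\delta+o(\delta)$ and $\bar A=s-\delta+o(\delta)$. By Eq. (13), $D\to0$.

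Finally, Eq. (8) shows that $J'=J-\frac13(4s+2\delta)$ obeys $\bar LJ'=-2J'+o(\delta)$. Hence $J'=o(\delta)$, that is,

$$b=-\tfrac23s-\tfrac43\delta+o(\delta).\tag{22}$$

**Far from the hole.** Let $z$ be a point with $m\le\frac14$, so that $\delta\ge c$ and $A\ge c$. Put $Y=1/A$ and $W=(J-R)/A^2$. The latter corresponds to Christodoulou's variable $\partial_r^2(r\phi)$ [14]. Equations (6)–(8) give

$$L(R^2Y)=RAW+O(NR^2),\qquad \bar LW=\frac\sigma A\Big(2FW+1-\frac{3\mu Y}{R^2}\Big)+O(N).\tag{23}$$

The de Sitter values are

$$Y_0=\frac1{R+\sqrt3},\qquad W_0=\frac{R+2\sqrt3}{(R+\sqrt3)^2},\qquad \Pi_0=\frac{R+\sqrt3}3.$$

Subtracting, we find

$$\bar L(W-W_0)=-\frac{4\sigma R}{3A}(W-W_0)+O\Big(\frac{|\mu|}{R^2}+N\Big).$$

Follow the ingoing ray backwards from $z$ for a $\psi$-interval $N^{-1/2}$, or until it meets the initial cone. We have $A\ge c$ throughout.

- In the second stage, $|\mu|\le|\mu(z)|+CNR^2$ and $|d\psi|\le C|dR|$. The source therefore integrates to $O(|m(z)|+N)$.
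- In the first stage, $R\ge c$. The damping rate is at least $c$, and the source is $O(|m(z)|+\sqrt N)$.
- On the initial cone, $W-W_0=O(|m|+\eta_0)$ by Eq. (12).

Hence $|W-W_0|\le C|m|+o(1)$ at $z$.

Now follow the outgoing ray backwards from $z$ until $m=\frac14$, at a radius $R_1$. By Eq. (18), $R_1/R(z)\le C(|m(z)|+N)$, and $|m|\le CR_1/R+CNR$ on this segment. Integrating $R^2(Y-Y_0)$ from $R_1$ with Eq. (23), we obtain

$$|W-W_0|+|Y-Y_0|\le C|m|+o(1).\tag{24}$$

Integrating Eq. (10) in the same way gives

$$|\Pi-\Pi_0|\le C\frac{R_1}R\Big(1+\ln\frac R{R_1}\Big)+o(1).$$

Since $\sigma=A/\Pi$ and $\bar A=-f/\Pi$, Eq. (12) shows that $D\to0$ when $m,N,\eta_0\to0$.

**The remaining regime.** Suppose Eq. (21) fails. Then there are solutions with $N,\eta_0\to0$ and points $z_n$ at which $D$ stays away from zero. By the two cases above, we may assume that $m(z_n)$ and $\delta(z_n)$ have positive limits, and that $R_n=R(z_n)$ converges.

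Measure $R$, $\mu$, $\psi$ and lengths in units of $R_n$. Consider the part of the past of $z_n$ where $\psi\ge\psi(z_n)-\ell$, with $\ell$ fixed. There $\mu$ tends to a positive constant by Eq. (18), so $R$ is bounded above and below.

Normalize $u$ and $v$ so that $\psi_u=1$ on the ingoing ray through $z_n$ and $\psi_v=1$ on the outgoing one. By Eqs. (5)–(7) and (17), the functions $R,\sigma,A,\bar A,\ln\psi_u,\ln\psi_v$ are uniformly bounded and Lipschitz. A subsequence converges for every $\ell$.

The limit solves the equations with $N=0$. By Birkhoff's theorem it is part of SdS space, or of Schwarzschild space if $R_n\to0$, and it carries a test field $\psi$. Since $f\ge0$ in the limit, (14) places it in the static region together with its future horizons.

Use static null coordinates, with $R_v=-R_u=f/2$. In them $\psi_u=A/2\sigma$ and $\psi_v=-\bar A/2\sigma$. Let $(u_z,v_z)$ be the limit point, where one coordinate may be $+\infty$. The difference $\xi=\psi-\psi_*$ solves the homogeneous wave equation. So $P=R\xi_u$ and $Q=R\xi_v$ obey

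$$P_v=\frac f{2R}Q,\qquad Q_u=-\frac f{2R}P.$$

We use a multiplier of the type introduced for spherical waves in Ref. [15]. With $\chi=R_b^3/2R^3\le\frac12$,

$$\partial_v\big[(1+\chi)P^2\big]+\partial_u\big[(1-\chi)Q^2\big]=-\frac{f\chi}{2R}\,(3P^2-4PQ+3Q^2)\le-\frac{f\chi}{2R}(P^2+Q^2).\tag{25}$$

If the initial sphere stays at a bounded rescaled $\psi$-distance from $z_n$, the limit is a rectangle with $P=Q=0$ on its past edges. Then Eq. (25) gives $P=Q=0$ everywhere.

Otherwise the initial cones recede to the infinite past, because $\psi\le CR$ on them. As $\psi_u$ and $\psi_v$ are bounded, the limit contains the whole quadrant $u<u_z$, $v<v_z$. Integrating Eq. (25) gives

$$\int_T^{u_z}\!\!\int_T^{v_z}\frac{f\chi}{2R}(P^2+Q^2)\,dv\,du\le\mathcal E(T):=2\int_T^{u_z}P^2(u,T)\,du+\int_T^{v_z}Q^2(T,v)\,dv.\tag{26}$$

We claim that the integrands of $\mathcal E(T)$ are bounded by fixed integrable functions of $u-T$ and $v-T$. Near the black hole horizon, (14) gives $|P|\le Cf$, which decays exponentially in $u-T$. In the SdS case $|Q|\le Cf$ near the other horizon, with the same consequence.

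In the Schwarzschild case, Eqs. (12) and (24) give $Y-Y_*=O(R^{-1})$ and $W-W_*=O(R^{-1})$, where $W$ is a weak limit. Along ingoing rays, Eq. (23) becomes

$$\frac d{dR}\big[f^2(W-W_*)\big]=\frac{3\mu f}{R^2}(Y-Y_*).$$

Integration from infinity improves the bound to $W-W_*=O(R^{-2})$. The first equation in (23) then gives $Y-Y_*=O(R^{-2}\ln R)$. Thus $Q=\frac12Rf(Y-Y_*)=O(R^{-1}\ln R)$, which is square integrable. This proves the claim.

It follows that $\mathcal E$ is bounded, so the left side of (26) stays finite as $T\to-\infty$. Hence there is a sequence $T_k\to-\infty$ along which the edge integrals of $P^2+Q^2$ over bounded ranges of $u-T_k$ and $v-T_k$ tend to zero. The tails are uniformly small, so $\mathcal E(T_k)\to0$. By (26), $P=Q=0$.

In both cases $\psi-\psi_*$ is constant, so $D(z_n)\to0$. This contradiction proves Eq. (21). All of (17) has now been improved. By continuity, (17) and (21) hold throughout $\mathcal U$.

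### C. The event horizon and its mass

**Existence of the horizon.** In double null coordinates, Eqs. (2) form a semilinear wave system for $R$, $\psi$ and $\ln\Omega$. Its characteristic problem is locally well posed [16]. A solution continues as long as these functions, their first derivatives and $1/R$ stay bounded. By Eqs. (5) and (17)–(19), this holds on every past rectangle in $\mathcal U$ on which $\psi$ is bounded. There $\psi_u$, $\psi_v$ and $\delta$ also stay away from zero.

For $h=f/\delta^2$, Eq. (9) gives

$$Lh=FA/\delta^2+O(N),\qquad \bar Lh=F\bar A/\delta^2+O(N).\tag{27}$$

At $h=-\sqrt N$ we have $A\bar A=\sigma\sqrt N\delta^2$. By (14) there are two possibilities:

- an *inner edge*, with $F>\delta$ and $A,\bar A\le-c\sqrt N\delta$;
- an *outer edge*, with $F<-\delta$ and $A,\bar A\ge c\sqrt N\delta$.

On both, $Lh$ and $\bar Lh$ are negative. So the edges are spacelike, and rays leave the band through them transversally.

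An outgoing ray therefore leaves through one edge, or it remains in $\mathcal U$ with $\psi\to\infty$. The values of $u$ that correspond to the two exits form disjoint open sets. These sets contain the two ends of the initial ingoing cone. Hence some ray $u=u_h$ remains.

Any remaining ray is always in its first stage. It also has $|h|\le\sqrt N$, since otherwise Eq. (27) would give $Lh\ge ch$ from then on, although $h\le C$.

The remaining ray is unique. If there were two, the ingoing segments between them would be in their second stage. The difference $\int\psi_u\,du$ of $\psi$ across them would then be bounded, and all intermediate rays would remain as well. But on each remaining ray, the barred Eq. (7) gives

$$L\ln\psi_u=\Theta=-L\ln|\bar A|+\sigma F/|\bar A|+O(N),\tag{28}$$

so $\psi_u\to\infty$. This contradicts Fatou's lemma.

Thus the rays $u<u_h$ escape through the outer edge, and the rays $u>u_h$ cross the inner edge. Let $v_h$ be the value of $v$ at which $\psi\to\infty$ on $u=u_h$. The closed rectangle $u\le u_h$, $v\le v_h$ is regular except at its corner.

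At the corner, the Ricci scalar $4V-(\nabla\phi)^2\ge4V$ diverges. Proper time obeys $d\tau\le\sqrt{\sigma/\Lambda}\,d\psi$ with $\Lambda\propto e^{N\psi}$, so it is finite. No point of the development has both $u\ge u_h$ and $v\ge v_h$, since its past would contain the corner. This proves (i).

**The mass law.** On the horizon $F>\delta$ and $|h|\le\sqrt N$. Hence

$$R<1,\qquad R=R_b\,[1+o(1)\delta],\qquad |A|\le C\sqrt N\delta.$$

So $x=(R_b/R_c)[1+o(1)\delta]$. In this part, stars denote values at $R=R_b$. Equation (11) gives

$$\kappa_*=\partial_RA_*=\frac{\sigma_*F_*}{|\bar A_*|}=\frac1{2\Phi(R_b/R_c)}\ge1.$$

By Eq. (6), the shrinking rate $E=-L\ln r=N/2-A/R$ obeys

$$LE=(\kappa-N+E)E-\tfrac N2\big(1-\tfrac N2\big).$$

Put $\omega=\sigma/|\bar A|$. Equations (6) and (28) give $\kappa=L\ln\omega+\omega F+O(N)$. By Eq. (21),

$$\omega=\omega_*[1+o(1)],\qquad \omega F=\kappa_*[1+o(1)].$$

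Moreover $E=o(1)\kappa_*$, and $\ln\kappa_*$ and $\ln\omega_*$ vary at a rate $O(N)$. Therefore $y=2\kappa_*\omega_*E/(N\omega)$ obeys

$$Ly=\kappa_*\big\{[1+o(1)]\,y-1+o(1)\big\}.$$

By Eq. (19), $y$ grows at most like $e^{O(N)\psi}$. This forces $y=1+o(1)$, since any larger deviation would grow at a rate of order one. Hence

$$\frac{d\ln r_h}{d\ln V}=-\frac EN=-\Phi(x)\,[1+o(1)].\tag{29}$$

Near the Nariai limit more accuracy is needed. On the horizon $s=-\delta+o(\delta)$, so Eq. (22) gives $b=-\frac23\delta+o(\delta)$. By Eq. (6), $y'=3A/(N\delta)$ obeys

$$Ly'=[1+o(1)]\,y'-1+o(1),\qquad |y'|\le CN^{-1/2}.$$

Integrate this over the following $\psi$-interval of length $N^{-1/2}$, on which $\delta$ remains small. We obtain $y'=1+o(1)$, and so

$$\frac{d\ln r_h}{d\ln V}=-\frac12+\frac A{NR}=-\frac12+\frac\delta3+o(\delta)=-\Phi(x)+o(1-x).\tag{30}$$

The last step uses $1-x=2\delta+o(\delta)$ and

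$$\frac12-\Phi=\frac{1-x^2}{2(1+2x)(1+x^2)}.\tag{31}$$

Given $\eta$, choose a threshold for $\delta$ below which Eq. (30) implies Eq. (15) for all small $N$ and $\eta_0$. Above this threshold $1-x$ is bounded below, and Eq. (15) follows from Eq. (29). This proves (ii).

Finally, Eq. (31) gives $\frac12-\Phi\ge(1-x)/6$. By Eq. (15),

$$\frac{d\ln R}{d\ln V}\ge\frac{1-x}{12}\tag{32}$$

on the horizon. Since $V\to\infty$, both $x$ and $R$ increase to $1$. Thus $(1+\epsilon)Vr_h^2\to1$, which is Eq. (16) by Eq. (3). The theorem is proved. ∎

## III. COMPARISON WITH THE TEST-FLUID LAW

In terms of $r_h=2GM$, Eq. (1) reads $d(1/r_h)/dH=\mathcal A/2$. Writing Eq. (15) in the same form shows that the coefficient depends on the size of the hole:

$$\mathcal A(x)=\frac{4\,(1+x+x^2)^{3/2}}{(1+2x)(1+x^2)}\,\big[1+O(\eta+\epsilon)\big].\tag{33}$$

For $x\ll1$ we recover $\mathcal A=4$, the test-field value of Refs. [3, 9]. The error is *relative* to the accretion rate, however small that rate is.

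At the rip, Eq. (16) corresponds to the exact value

$$\mathcal A=2\sqrt{(1+\epsilon)(3+\epsilon)}.$$

The linear decay found in Refs. [2, 3] thus survives backreaction, but its slope changes. For $w\to-1$ it exceeds the test-field slope by the factor $2/\sqrt3$. The radius decreases strictly at all times. So the growing solution that Ref. [2] obtains from the alternative ansatz $dM/dt\propto M^2\rho_e$ does not occur here.

The whole history can be integrated. Put

$$I=\frac{r_h^2(1+x)}{(1-x)^3}.$$

Up to a constant factor, this is the square of the conserved parameter in the formal expansion of Ref. [11]. Equations (15) and (31) give $|d\ln I/d\ln V|\le6\eta x$, and Eq. (32) gives $dx/d\ln V\ge x(1-x)/12$. Hence, with initial values $I_0$ and $x_0$,

$$\left|\ln\frac I{I_0}\right|\le72\,\eta\,\ln\frac{1-x_0}{1-x}.\tag{34}$$

The error does not accumulate during the arbitrarily long period in which the hole is small. Such a hole keeps almost its initial radius until the cosmological horizon has shrunk to a comparable size. The two horizons then contract together.

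## IV. SUMMARY

We have derived the accretion law of a spherical black hole in a Big Rip universe from the nonlinear Einstein–scalar equations. A single interval of $w$ below $-1$ serves for all masses, from arbitrarily small holes up to the Nariai limit.

The event horizon persists until the rip. The mass does not vanish earlier, and no naked singularity appears between the horizons. The radius obeys Eq. (15) throughout, and its final behavior, Eq. (16), is independent of the initial mass.

The result is classical and assumes spherical symmetry, the scalar model (2), and an initially nearly stationary flow. The compactness argument gives no numerical value for $\epsilon_0$. We therefore do not claim that a particular value such as $w=-1.05$ is covered.

## References

[1] R. R. Caldwell, M. Kamionkowski and N. N. Weinberg, Phys. Rev. Lett. **91**, 071301 (2003).

[2] I. Brevik and M. Jamil, *Black holes in the turbulence phase of viscous rip cosmology*, arXiv preprint (2019).

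[3] E. Babichev, V. Dokuchaev and Yu. Eroshenko, Phys. Rev. Lett. **93**, 021102 (2004).

[4] P. Martín-Moruno et al., *Dark energy accretion onto black holes in a cosmic scenario*, arXiv:0803.2005.

[5] C.-Y. Sun, *Dark energy accretion onto a black hole in an expanding universe*, arXiv:0812.2996.

[6] C. Gao, X. Chen, V. Faraoni and Y.-G. Shen, *Does the mass of a black hole decrease due to the accretion of phantom energy?*, arXiv:0802.1298.

[7] J. A. González and F. S. Guzmán, *Accretion of phantom scalar field into a black hole*, arXiv:0903.0881.

[8] S. Chadburn and R. Gregory, *Time dependent black holes and scalar hair*, arXiv:1304.6287.

[9] T. Jacobson, Phys. Rev. Lett. **83**, 2699 (1999).

[10] R. Gregory, D. Kastor and J. Traschen, *Evolving black holes in inflation*, arXiv:1804.03462.

[11] A. Beyen, E. Hamamcı, K. Meerts and D. Van den Bleeken, *Dynamical de Sitter black holes in a quasi-stationary expansion*, arXiv:2310.08127.

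[12] I. Kanitscheider and K. Skenderis, JHEP **04** (2009) 062.

[13] B. Gidas and J. Spruck, Commun. Partial Differ. Equ. **6**, 883 (1981).

[14] D. Christodoulou, Commun. Math. Phys. **105**, 337 (1986). For $\Lambda>0$ see J. L. Costa, A. Alho and J. Natário, arXiv:1206.4153.

[15] M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math. **62**, 859 (2009).

[16] A. D. Rendall, Proc. R. Soc. Lond. A **427**, 221 (1990).
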